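\documentclass[10pt,a4paper,reqno]{amsart}

\usepackage{amssymb}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{guess}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\newcommand{\case}[2]{\smallskip\noindent\textbf{Case #1.} #2\par\smallskip}
\newcommand{\claim}[2]{\smallskip\noindent\textbf{Claim #1.} #2\par\smallskip}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1.} \emph{#2}\par\smallskip}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\NN}{\mathbb{N}}
\DeclareMathOperator{\ch}{ch}

\begin{document}
\title[Counterexamples to Noel's conjecture]{Counterexamples to Noel's conjecture on the maximum choice number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $k$-chromatic graph with at most $2k+1$ vertices has choice number $k$. For graphs of arbitrary order, Noel conjectured in 2013 that the largest choice number of a $k$-chromatic graph with $n$ vertices is attained by a complete $k$-partite graph with independence number $\lceil n/k\rceil$. This paper disproves the conjecture for all $n$ and $k$ with $3k+27\le n\le \frac{66}{19}k-12$. The main step is the bound $\ch(G)\le\max\{\lceil (4k-1)/3\rceil,\lceil (n+2k-1)/4\rceil\}$ for graphs with independence number at most $4$. Complete multipartite graphs with parts of sizes $3$ and $12$ exceed this bound, by an amount that can be linear in $k$. We also determine the largest choice number for all $n\le 3k$ and confirm the conjecture in that range, where the case of odd $n-k$ was open.
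\end{abstract}

\maketitle

\section{Introduction}

\noindent Suppose that every vertex $v$ of a graph $G$ is given a set $L(v)$ of colours, called its \emph{list}. The graph is \emph{$L$-colourable} if it has a proper colouring in which every vertex receives a colour from its own list. For $f:V(G)\to\NN$, the graph is \emph{$f$-choosable} if it is $L$-colourable whenever $|L(v)|\ge f(v)$ for all $v$. The least constant $\ell$ such that $G$ is $\ell$-choosable is the \emph{choice number} $\ch(G)$. These notions go back to Vizing \cite{Vizing} and to Erd\H{o}s, Rubin and Taylor \cite{ERT}. We write $K_{m_1\star k_1,m_2\star k_2,\ldots}$ for the complete multipartite graph with $k_i$ parts of size $m_i$, omitting $k_i$ when it equals $1$. A part of size $m$ is called an \emph{$m$-part}.

The choice number is not bounded by any function of the chromatic number, so one asks how large it can be when the order is also prescribed. Let
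\[
F(n,k)=\max\{\ch(G): |V(G)|=n,\ \chi(G)=k\}.
\]
Adding edges does not lower the choice number, hence the maximum is attained by a complete $k$-partite graph. Ohba's conjecture, proved by Noel, Reed and Wu \cite{NRW}, states that $F(n,k)=k$ for $k\le n\le 2k+1$. Noel, West, Wu and Zhu \cite{NWWZ} extended this result as follows.

\begin{theorem}\label{thm:NWWZ}
$F(n,k)\le\max\{k,\lceil (n+k-1)/3\rceil\}$.
\end{theorem}

Ohba \cite{Ohba} had shown that the choice number of a complete $k$-partite graph with $n$ vertices equals this bound if all parts have size $1$ or $3$. So Theorem \ref{thm:NWWZ} is sharp when $n\le 3k$ and $n-k$ is even. The case $n=2k+2$ was settled by Zhu and Zhu \cite{ZZ}.

\begin{theorem}\label{thm:ZZ}
A complete $k$-partite graph with at most $2k+2$ vertices is $k$-choosable, unless $k$ is even and the graph is $K_{4,2\star(k-1)}$ or $K_{3\star(k/2+1),1\star(k/2-1)}$.
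\end{theorem}

For larger $n$ most of the work concerns balanced graphs. Kierstead \cite{Kierstead} proved that $\ch(K_{3\star k})=\lceil(4k-1)/3\rceil$, Kierstead, Salmon and Wang \cite{KSW} proved that $\ch(K_{4\star k})=\lceil(3k-1)/2\rceil$, and Alon \cite{Alon} showed that $\ch(K_{m\star k})$ has order $k\log m$ for $m,k\ge2$. Noel \cite{Noel} proposed that $F(n,k)$ can always be attained with the largest part as small as possible. We quote the formulation of \cite{NWWZ}.

\begin{guess}\label{conj}
For $n\ge k\ge 2$, among $n$-vertex $k$-chromatic graphs the choice number is maximized by a complete $k$-partite graph with independence number $\lceil n/k\rceil$.
\end{guess}

The results above confirm Conjecture \ref{conj} for $n\le 2k+2$, and for $n\le 3k$ when $n-k$ is even.

The main result of this paper, Theorem \ref{thm:main}, is that Conjecture \ref{conj} is false. It fails whenever $3k+27\le n\le\frac{66}{19}k-12$, and for infinitely many $k$ it fails already at $n=3k+9$. For example, $K_{12,3\star26}$ has $90$ vertices and choice number at least $37$, whereas every $27$-chromatic graph with $90$ vertices and independence number $4$ is $36$-choosable. In the other direction, Theorem \ref{thm:small} determines $F(n,k)$ and confirms the conjecture for all $n\le 3k$. Hence, for large $k$, the first failure occurs between $3k+1$ and $3k+27$ vertices.

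The lower bound that we need is short and is given in Section \ref{sec:lower}. The work lies in the upper bound for graphs with independence number $4$. We show that as $n$ grows from $3k$ to about $10k/3$, their largest choice number does not grow at all. Theorem \ref{thm:NWWZ} and the value of $\ch(K_{4\star k})$ are both too weak for this purpose.

Our starting point is the method that Kozik, Micek and Zhu \cite{KMZ} devised for on-line list colouring of graphs with parts of size at most $3$. They prove by induction a stronger statement, in which lists have unequal sizes and are controlled by linear inequalities for their sums over a part. A vertex left over from a partly coloured part joins a queue, where a later position requires a longer list, and the inequalities guarantee that a suitable position exists. Lemma \ref{lem:main} is a statement of this type for parts of size at most $4$. We change the queue in two ways. The positions are allotted to whole parts, in an order which runs alternately forwards and backwards. Moreover, the requirement attached to a position is imposed on a union of lists, so that Hall's Theorem completes the colouring. Merging vertices before applying Hall's Theorem is the approach of \cite{NWWZ,KSW}, and Steps 1, 2 and 5 of our proof adapt merging rules from these two papers.

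Noel also stated separately the special case of Conjecture \ref{conj} in which $k$ divides $n$, namely $F(mk,k)=\ch(K_{m\star k})$. Our counterexamples have $3k<n<4k$, and we leave this special case open for $m\ge4$. For $3k\le n\le 4k$ the constructions in this paper give $F(n,k)\ge\max\{(2n+30k)/27,(n+2k)/4\}-O(1)$. We do not know whether this is the true value.

\section{The graph $K_{12\star a,3\star(k-a)}$}\label{sec:lower}

\noindent Three lists, each containing two thirds of all colours, can force a part to use two colours \cite{ERT}. An example in \cite{KSW} forces three colours with fifteen such lists. With the affine plane of order $3$, twelve lists are enough.

\begin{theorem}\label{thm:lower}
Let $0\le a\le k$ and $G=K_{12\star a,3\star(k-a)}$. Then $\ch(G)\ge(4k+2a-3)/3$. If $9$ divides $2k+a-1$, then $\ch(G)\ge(4k+2a+1)/3$.
\end{theorem}

\begin{proof}
Let $m=2k+a-1=9g+s$, where $0\le s\le 8$. Distribute $m$ colours among the nine points of the affine plane $\mathbb{F}_3^2$, so that $s$ points get $g+1$ colours and the others get $g$. If $s\le4$, take these $s$ points from $\{0,1\}^2$, so that no three of them are collinear. A line then carries at most $3g+\min\{s,2\}$ colours if $s\le4$, and at most $3g+3$ colours if $s\ge5$. In both cases this is at most $(m+4)/3$.

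Assign the twelve lines to the vertices of each $12$-part, and three parallel lines to the vertices of each $3$-part. The list of a vertex consists of the colours not carried by its line. Every colour lies on one of the three parallel lines, so a $3$-part needs at least two colours. Any two colours lie on a common line, so a $12$-part needs at least three. Distinct parts use disjoint sets of colours, hence a proper colouring from these lists needs $2k+a>m$ colours, which is impossible.

All lists have size at least $(2m-4)/3$, so $\ch(G)\ge(2m-1)/3$. If $s=0$, they have size $2m/3$ and $\ch(G)\ge 2m/3+1$.
\end{proof}

\section{A technical lemma and the counterexamples}\label{sec:main}

\noindent We begin with two tools. The first is a well-known lemma of Kierstead \cite{Kierstead} and of Reed and Sudakov \cite{RS}. We need it for lists of unequal sizes, so we recall the argument.

\begin{lemma}\label{lem:pot}
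Let $G$ be a graph with $n$ vertices and let $f(v)<n$ for all $v$. If $G$ is not $f$-choosable, then there is a list assignment $L$ with $|L(v)|=f(v)$ for all $v$ and with fewer than $n$ colours in total, such that $G$ is not $L$-colourable.
\end{lemma}

\begin{proof}
Take lists of sizes $f(v)$ from which $G$ cannot be coloured. By Hall's Theorem there is a set $X$ of vertices whose lists have a union $Y$ with $|Y|<|X|$. Choose $X$ maximal. Then the lists of the other vertices, with $Y$ removed, satisfy Hall's condition, so every colouring of $G[X]$ from its lists would extend to $G$. Hence $G[X]$ has no such colouring. Keep the lists on $X$, and replace the other lists by subsets of a fixed $(n-1)$-element set containing $Y$.
\end{proof}

The second tool describes the queue. Let $G$ be a complete multipartite graph with a list assignment $L$. For $S\subseteq V(G)$ put $L(S)=\bigcap_{v\in S}L(v)$; we write $L(xy)$ for $L(\{x,y\})$. We shall split every part into non-empty sets called \emph{blocks}. A family of blocks \emph{sees} a colour if this colour is in $L(S)$ for some block $S$ of the family. A vertex is identified with the block containing only that vertex.

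\begin{lemma}\label{lem:queue}
Let $G$ be a complete $k$-partite graph with lists of size at least $k$. Split the parts into blocks, so that at most $\kappa$ parts contain a block with more than one vertex. Assume the following.
\begin{enumerate}[label=\textup{(\roman*)}, noitemsep, topsep=1.5mm]
\item The sets $L(S)$, taken over the blocks $S$ with $|L(S)|<\kappa$, have a system of distinct representatives.
\item For each part $P$ and each $j\ge2$ not exceeding the number of its blocks, there is an integer $p_j(P)>k$ such that any $j$ blocks of $P$ see at least $p_j(P)$ colours. All the integers $p_j(P)$ are distinct.
\end{enumerate}
Then $G$ is $L$-colourable.
\end{lemma}

\begin{proof}
It suffices to give distinct colours to the blocks, each $S$ getting a colour from $L(S)$. We check Hall's condition. Let $\mathcal X$ be a family of blocks that sees exactly $y$ colours.

Suppose $y\ge k$. A part $P$ with $j\ge1$ blocks in $\mathcal X$ yields $j-1$ integers $p_2(P),\ldots,p_j(P)$ in $\{k+1,\ldots,y\}$. As all these integers are distinct, $|\mathcal X|\le k+(y-k)=y$.

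Suppose $y<k$. Then $\mathcal X$ contains no single vertex and no two blocks of the same part, so $|\mathcal X|\le\kappa$. If $y\ge\kappa$ we are done, and otherwise $|\mathcal X|\le y$ by (i).
\end{proof}

We call the integers $p_j(P)$ the \emph{positions} of $P$. We say that $p_j(P)$ is \emph{respected} if any $j$ blocks of $P$ see at least $p_j(P)$ colours. This holds vacuously when $P$ has fewer than $j$ blocks.

\begin{lemma}\label{lem:main}
Let $G=K_{4\star k_4,3\star k_3,2\star k_2,1\star k_1}$ have $k$ parts and $n$ vertices. Let $\ell$ be an integer and $f:V(G)\to\NN$ a function such that
\begin{alignat}{2}
f(v)&\ge \ell\ge k &&\quad\text{for all $v\in V(G)$},\tag{1}\label{c:1}\\
4\ell&\ge n+2k-1,&&\tag{2}\label{c:2}\\
\sum_{v\in C}f(v)&\ge 2(k+k_3+k_4)-1 &&\quad\text{for all $3$-parts $C$}.\tag{3}\label{c:3}
\end{alignat}
Then $G$ is $f$-choosable.
\end{lemma}

\begin{proof}
We use induction on $n$. The cases $k=1$ and $\ell\ge n$ are trivial. Lowering $f$ if necessary, assume that $f(v)=\ell$ outside the $3$-parts. If $f(v)\ge n$ for a vertex $v$ of a $3$-part, then $G-v$ satisfies \eqref{c:1}--\eqref{c:3}, and $v$ can be coloured last. So we may assume that $f(v)<n$ for all $v$. Suppose that $G$ is not $f$-choosable, and let $L$ be given by Lemma \ref{lem:pot}.

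\claim{1}{$L(P)=\emptyset$ for every part $P$ with $|P|\ge2$.}

Otherwise choose such a part $P$ with a colour $c\in L(P)$, taking $|P|=3$ if possible. Colour $P$ with $c$, delete $c$ from the other lists and replace $\ell$ by $\ell-1$. Then \eqref{c:1} holds for $G-P$. So does \eqref{c:2}, since $n+2k$ drops by at least $4$. If $|P|\ge3$, the right side of \eqref{c:3} drops by $4$ and the left side by at most $3$. If $|P|=2$, the right side drops by $2$ and, by the choice of $P$, the left side by at most $2$. By induction the colouring extends to $G$, a contradiction. This proves Claim 1.

\smallskip

Put
\[
\kappa=k_3+k_4,\qquad N=k+\kappa,\qquad h=\lfloor k_3/2\rfloor,\qquad q=\max\{0,k+k_4-\ell\}.
\]
Then $0\le q\le k_4$ and $k+k_4-q\le\ell$, with equality in the last inequality if $q>0$. We draw some consequences from \eqref{c:2}. Since $n+2k=2(N+k_2+k_4)+k_1+k_3$ and $2\ell$ is an integer,
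\begin{equation}\label{eq:A}
2\ell\ge N+k_2+k_4+h.
\end{equation}
If $q>0$, then $N+k_4=\ell+q+\kappa$. Using \eqref{eq:A} in this case and $\ell\ge k$ when $q=0$, we get
\begin{equation}\label{eq:B}
\ell\ge\kappa+q.
\end{equation}
Finally, $n+2k=3(k+k_4)+k_2+2k_3$. So if $q>0$, in which case $N=\ell+q+k_3$, we have
\begin{equation}\label{eq:C}
\ell\ge 3q+k_2+2k_3-1\qquad\text{and}\qquad 2\ell\ge N+2q+k_2+k_3-1.
\end{equation}

We are going to apply Lemma \ref{lem:queue}. Parts of size at most $2$ are split into single vertices. The other $\kappa$ parts are split one at a time, in five steps. When a part is split we \emph{mark} at most one new colour, which serves as the representative of one of its blocks. Every block $S$ without a representative will satisfy $|L(S)|\ge\kappa$, and so condition (i) will hold.

\step{1}{Triples with many common colours.}

For $t=1,\ldots,q$, look for an unsplit $4$-part containing a triple $S$ with $|L(S)|\ge t$, and stop if there is none. Call this part $Q_t$, split it into $S$ and a single vertex, and mark a new colour of $L(S)$. This is possible because only $t-1$ colours have been marked. Let $u\le q$ be the number of parts split in this step.

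\step{2}{Triples with an unmarked common colour.}

As long as possible, but at most $k_4-q$ times, take an unsplit $4$-part containing a triple $S$ such that $L(S)$ has an unmarked colour. Split the part into $S$ and a single vertex, and mark that colour. Let $r\le k_4-q$ be the number of parts split in this step.

\smallskip

Let $B$ be the set of colours marked in Steps 1 and 2, and put $b=|B|=u+r$. For every triple $S$ in a $4$-part which is still unsplit,
\begin{equation}\label{eq:triples}
|L(S)|\le u\ \text{ if $u<q$},\qquad\qquad L(S)\subseteq B\ \text{ if $r<k_4-q$}.
\end{equation}
Name any $q-u$ of the unsplit $4$-parts $Q_{u+1},\ldots,Q_q$, and let $\mathcal R$ be the set of the other $k_4-q-r$ of them. Let $C_1,\ldots,C_{k_3}$ be the $3$-parts. Put
\[
M=N+h+k_4-b,
\]
and allot the positions according to the following table, in which $j=q+1-t$. Where a range is given, its members are distributed bijectively among the parts concerned.
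\[
\begin{array}{l|c|l}
\text{parts}&\text{position}&\text{value}\\ \hline
\text{parts of Step 2 and of $\mathcal R$}&p_2&k+1,\ldots,k+k_4-q\\
Q_t,\ 1\le t\le q&p_2&\ell+t\\
C_i,\ 1\le i\le k_3&p_2&N+1-i\\
C_i,\ 1\le i\le h&p_3&N+i\\
Q_t,\ u<t\le q&p_3&N+h+j\\
\text{parts of $\mathcal R$}&p_3&N+h+q-u+1,\ldots,M\\
\text{$2$-parts}&p_2&M+1,\ldots,M+k_2\\
C_i,\ h<i\le k_3&p_3&M+k_2+i-h\\
Q_t,\ u<t\le q&p_4&M+k_2+k_3-h+j
\end{array}
\]
The rows occupy consecutive disjoint intervals starting from $k+1$. It remains to split the other parts so that all positions are respected.

By Claim 1, the two blocks of $Q_t$ with $t\le u$ see at least $\ell+t$ colours. The two blocks of a part from Step 2 see at least $\ell\ge k+k_4-q$ colours. The two vertices of a $2$-part see $2\ell\ge M+k_2$ colours, by Claim 1 and \eqref{eq:A}. So the positions of these parts are respected.

\step{3}{The parts $Q_{u+1},\ldots,Q_q$, in this order.}

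Consider $Q_t$. Note that here $u<q$, so \eqref{eq:C} is available. At most $r+t-1$ colours have been marked. Let $\tau_1\ge\tau_2\ge\tau_3\ge\tau_4$ be the sizes of the sets $L(S)$ for the four triples $S\subset Q_t$. These sets are pairwise disjoint by Claim 1, and $\tau_1\le u$ by \eqref{eq:triples}. Put $\gamma=\max\{r,\tau_1\}$.

\claim{2}{$2\ell-\gamma-\tau_2\ge M+k_2$.}

If $\gamma+\tau_2\le b$, this follows from \eqref{eq:A}. That covers the case $\gamma=r$ and, by \eqref{eq:triples}, the case in which $\gamma=\tau_1$ and $r<k_4-q$. In the remaining case $\gamma=\tau_1$ and $r=k_4-q$, so $M=N+h+q-u$. Then \eqref{eq:C} gives
\[
2\ell-\gamma-\tau_2\ge2\ell-2u\ge N+k_2+k_3+2(q-u)-1\ge M+k_2.
\]
This proves Claim 2.

\smallskip

Write $Q_t=\{x,y,z,w\}$, where $\mu=|L(xy)|$ is the largest among the six pairs, and let $\mu'=|L(zw)|\le\mu$.

\case{3a}{$\mu'>\ell-t$.}

Take the blocks $\{x,y\}$ and $\{z,w\}$. Each has more than $\ell-q\ge\kappa$ common colours, by \eqref{eq:B}, so no colour needs to be marked. By Claim 1 the two blocks see at least $2(\ell-t+1)$ colours. This is at least $\ell+t$, since $\ell\ge3q-1$.

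\case{3b}{$\mu'\le\ell-t$ and $\mu\ge t+\gamma$.}

Take the blocks $\{x,y\}$, $z$, $w$. As $\mu\ge t+r$, we can mark a new colour of $L(xy)$. The blocks $z,w$ see $2\ell-\mu'\ge\ell+t$ colours. The block $\{x,y\}$ together with either $z$ or $w$ sees at least $\ell+\mu-\tau_1\ge\ell+t$ colours. By Claim 2, the number of colours seen by all three blocks is at least
\[
(2\ell-\mu')+(\mu-\tau_1-\tau_2)\ge2\ell-\gamma-\tau_2\ge M\ge p_3(Q_t).
\]

\case{3c}{$\mu'\le\ell-t$ and $\mu\le t-1+\gamma=q-j+\gamma$.}

Split $Q_t$ into single vertices. We have $2\ell-q-\gamma\ge N+h$. Indeed, for $\gamma=r$ this follows from \eqref{eq:A} and $q+r\le k_4$, and for $\gamma=\tau_1\le q-1$ it follows from \eqref{eq:C}. Hence any two vertices see at least $2\ell-\mu\ge N+h+j$ colours, and both $p_2(Q_t)$ and $p_3(Q_t)$ are respected.

Let $U$ be the number of colours seen by all four vertices. Inclusion--exclusion on a triple with $\tau_1$ common colours gives $U\ge3\ell-3\mu+\tau_1$. No colour is in all four lists and at most $\tau_1+3\tau_2$ colours are in three of them, so $2U\ge4\ell-\tau_1-3\tau_2$. We add these inequalities and use Claim 2 and \eqref{eq:C}:
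\begin{align*}
3U\ge7\ell-3\mu-3\tau_2&\ge3(2\ell-\gamma-\tau_2)+(\ell-3q)+3j\\
&\ge3(M+k_2+j)+2k_3-1.
\end{align*}
Since $k_3-h\le(k_3+1)/2$, we have $2k_3-1>3(k_3-h-1)$. As $U$ is an integer, it follows that $U\ge M+k_2+j+k_3-h=p_4(Q_t)$.

\step{4}{The parts $C_1,\ldots,C_{k_3}$, in this order.}

Consider $C=C_i$. At most $\beta=r+q+i-1$ colours have been marked. Let $\sigma=\sum_{v\in C}f(v)$. Then $\sigma\ge3\ell$ by \eqref{c:1} and $\sigma\ge2N-1$ by \eqref{c:3}. For $v\in C$ let $a_v=|L(C-v)|$. The three sets $L(C-v)$ are pairwise disjoint by Claim 1. Call $v$ \emph{poor} if
\[
f(v)+a_v\le N-i,
\]
and \emph{rich} otherwise.

If $L(C-v)$ has an unmarked colour for some rich vertex $v$, we mark this colour and take the blocks $C-v$ and $v$. They see $f(v)+a_v\ge N+1-i$ colours, as required.

Otherwise the sum of $a_v$ over the rich vertices is at most $\beta$, and we split $C$ into single vertices. The two vertices of $C-v$ see $\sigma-f(v)-a_v$ colours. If $v$ is poor, this is at least $2N-1-(N-i)\ge N$. If $v$ is rich, it is at least $2\ell-\beta\ge N+1-i$, by \eqref{eq:A} and $q+r\le k_4$. So $p_2(C)$ is respected.

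All three vertices see $U=\sigma-\sum_{v\in C}a_v$ colours. Observe that, for every $i$,
\[
p_3(C)\le T,\qquad\text{where }T=N+k_2+k_4-r+i.
\]
Let $d$ be the number of poor vertices of $C$.

\case{4a}{$d\le2$.}

A poor vertex has $a_v\le N-i-\ell$, so $U\ge\sigma-\beta-d(N-i-\ell)$. The right side is an affine function of $d$, and it is enough to check that it is at least $T$ for $d=0$ and for $d=2$. For $d=0$ we have
\[
\sigma-\beta\ge2N-r-q-i\ge T,
\]
because $N=k_1+k_2+2k_3+2k_4\ge k_2+k_4+q+2i$. For $d=2$ we have
\[
\sigma-\beta-2(N-i-\ell)\ge5\ell+1-2N-r-q+i\ge T,
\]
because \eqref{c:2} and \eqref{eq:B} give $5\ell+1\ge n+2k+\kappa+q=3N+k_2+k_4+q$.

\case{4b}{$d=3$.}

Now $\sigma+\sum_{v\in C}a_v\le3(N-i)$, so $U\ge2\sigma-3N+3i$. If $i\le h$, then $\sigma\ge2N-1$ gives $U\ge N+3i-2\ge N+i=p_3(C)$. If $i>h$, then $2i\ge k_3+1$. By \eqref{c:2} and \eqref{eq:A} we have $2\sigma\ge6\ell\ge(n+2k-1)+(N+k_2+k_4)$. Since $n+2k+k_3=3N+k_2$, we obtain
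\[
U\ge(n+2k+k_3-3N)+N+k_2+k_4+i\ge T.
\]

\step{5}{The parts of $\mathcal R$, in any order.}

Let $Q\in\mathcal R$. Then $r<k_4-q$, so by \eqref{eq:triples} a colour outside $B$ is in at most two lists of $Q$. A colour of $B$ is in at most three. For a pair $\{x,y\}\subset Q$ let $a(xy)=|L(xy)\setminus B|$, and let $A$ be the sum of these six numbers. There are at most $n-1$ colours in total, hence $4\ell\le(n-1)+2b+A$. By \eqref{c:2}, $A\ge2(k-b)$.

From each of the three partitions of $Q$ into two pairs, select a pair with the larger value of $a$. The selected pairs together see at least $A/2\ge k-b$ colours outside $B$. At most $\kappa-1-b<k-b$ colours outside $B$ have been marked. So we can write $Q=\{x,y,z,w\}$ in such a way that $a(xy)\ge a(zw)$ and $L(xy)$ has an unmarked colour. Mark this colour and take the blocks $\{x,y\}$, $z$, $w$.

Any two of these blocks see at least $\ell\ge p_2(Q)$ colours. The set $L(xy)\setminus B$ is disjoint from $L(z)\cup L(w)$, so by \eqref{eq:A} the number of colours seen by all three blocks is at least
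\[
a(xy)+2\ell-a(zw)-b\ge2\ell-b\ge M\ge p_3(Q).
\]

All parts have been split and all positions are respected. By Lemma \ref{lem:queue} the graph $G$ is $L$-colourable, a contradiction.
\end{proof}

With lists of equal size, Lemma \ref{lem:main} gives the following bound.

\begin{theorem}\label{thm:alpha4}
If $G$ is a $k$-chromatic graph with $n$ vertices and independence number at most $4$, then
\[
\ch(G)\le\max\left\{\left\lceil\frac{4k-1}{3}\right\rceil,\left\lceil\frac{n+2k-1}{4}\right\rceil\right\}.
\]
\end{theorem}

\begin{proof}
The graph $G$ is a spanning subgraph of a complete $k$-partite graph with parts of size at most $4$. Let $\ell$ be the stated maximum and $f\equiv\ell$. Conditions \eqref{c:1} and \eqref{c:2} are clear, and \eqref{c:3} holds because $k_3+k_4\le k$.
\end{proof}

For $3k\le n\le4k$ this bound is within $1$ of the best possible, and it is exact whenever the first term attains the maximum. Indeed, $G$ may contain $K_{3\star k}$, whose choice number is the first term. It may instead contain $K_{4\star a,1\star(k-a)}$ with $a=\lfloor(n-k)/3\rfloor$. For this graph we use the standard lists (see \cite{NWWZ}). Divide $k+a-1$ colours into four almost equal sets, give their complements to the vertices of each $4$-part, and give all colours to the other vertices. A colouring would need $k+a$ colours, so the choice number is at least $\lfloor3(k+a-1)/4\rfloor+1\ge(n+2k-4)/4$.

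We can now disprove Conjecture \ref{conj}.

\begin{theorem}\label{thm:main}
Suppose that $3k+27\le n\le\frac{66}{19}k-12$, or that $n=3k+9$ and $k\ge27$ is divisible by $9$. Then every $k$-chromatic graph $H$ with $n$ vertices and independence number $\lceil n/k\rceil$ has $\ch(H)<F(n,k)$.
\end{theorem}

\begin{proof}
In both cases $\lceil n/k\rceil=4$, so Theorem \ref{thm:alpha4} applies to $H$. Let $a=\lfloor(n-3k)/9\rfloor$, and obtain $G$ from $K_{12\star a,3\star(k-a)}$ by enlarging one part until there are $n$ vertices.

In the first case $a\ge3$ and $a\ge(n-3k-8)/9$. Theorem \ref{thm:lower} gives
\[
\ch(G)\ge\frac{4k+3}{3}>\left\lceil\frac{4k-1}{3}\right\rceil
\]
and
\[
\ch(G)\ge\frac{2n+30k-43}{27}>\frac{n+2k+2}{4}\ge\left\lceil\frac{n+2k-1}{4}\right\rceil,
\]
where the strict inequality is equivalent to $19n<66k-226$. Hence $\ch(G)>\ch(H)$.

In the second case $a=1$ and $9$ divides $2k+a-1$, so $\ch(G)\ge4k/3+1$. On the other hand $(n+2k-1)/4=(5k+8)/4\le4k/3$, so $\ch(H)\le4k/3$.
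\end{proof}

The first range is non-empty for every $k\ge83$. For $n=\lfloor10k/3\rfloor$ the same estimates give $F(n,k)-\ch(H)\ge\frac{2}{81}k-O(1)$, so the conjecture cannot be repaired by an additive constant.

\section{Graphs with at most $3k$ vertices}

\noindent This section shows that there are no counterexamples with $n\le3k$. Besides Lemma \ref{lem:main}, we use a special case of the lemma from which Kozik, Micek and Zhu derive Kierstead's theorem (\cite{KMZ}, Section 4.2 of the arXiv version; see also \cite[Lemma 2.1]{ZZ}).

\begin{lemma}\label{lem:KMZ}
Let $G=K_{3\star k_3,1\star k_1}$. If $f(v)\ge k_1+k_3$ for every vertex $v$, and $\sum_{v\in C}f(v)\ge4k_3+2k_1-1$ for every $3$-part $C$, then $G$ is $f$-choosable.
\end{lemma}

\subsection{One vertex beyond Theorem \ref{thm:NWWZ}}

By Theorem \ref{thm:NWWZ}, a $k$-colourable graph with $n$ vertices is $\ell$-choosable if $\ell\ge k$ and $n+k\le3\ell+1$. We determine what happens when one more vertex is allowed. The case $\ell=k$ is Theorem \ref{thm:ZZ}.

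\begin{theorem}\label{thm:extremal}
Let $G$ be a complete $k$-partite graph with $n\le3k$ vertices, and let $\ell\ge k$ be an integer with $n+k\le3\ell+2$. If $G$ is not $\ell$-choosable, then either all parts of $G$ have size $1$ or $3$, or $\ell=k$ is even and $G=K_{4,2\star(k-1)}$.
\end{theorem}

\begin{proof}
We use induction on $\ell$. By Theorem \ref{thm:NWWZ} we have $n+k=3\ell+2$, and by Theorem \ref{thm:ZZ} we may assume that $\ell\ge k+1$. Then $2k+5\le n\le3k$, so $k\ge5$.

Suppose first that all parts have size at most $4$, and let $k_i$ be the number of $i$-parts. We have $n+2k-1=3\ell+k+1\le4\ell$ and
\[
2(k+k_3+k_4)-1=n+k-1-k_2-k_4=3\ell+1-k_2-k_4.
\]
If $k_2+k_4\ge1$, then $G$ is $\ell$-choosable by Lemma \ref{lem:main}. So all parts have size $1$ or $3$, as claimed.

Now suppose that $G$ has a part $P$ with $|P|\ge5$. We derive a contradiction. By Lemma \ref{lem:pot} there are lists $L(v)$ of size $\ell$, with at most $n-1$ colours in total, such that $G$ is not $L$-colourable. No colour is in four lists of one part, or in all lists of a $3$-part. Otherwise we use it on those vertices, which lowers $n+k$ by at least $4$ and the list sizes by at most $1$, and Theorem \ref{thm:NWWZ} completes the colouring.

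Since $n\le3k<5k-4$, we have $5\ell>2(n-1)$. So some colour $c$ is in exactly three lists of $P$. Let $G'$ be obtained by deleting these three vertices, and let $L'(v)=L(v)\setminus\{c\}$. Then $G'$ has $k$ parts and is not $L'$-colourable. By the induction hypothesis one of the following cases occurs.

\case{1}{$G'=K_{3\star k_3,1\star k_1}$ for some $k_1,k_3$.}

All lists of $L'$ have size at least $\ell-1\ge k$. In each $3$-part of $G'$ at most two vertices have lost $c$, so the sizes of its lists sum to at least $3\ell-2=(n-3)+k-1=4k_3+2k_1-1$. By Lemma \ref{lem:KMZ}, $G'$ is $L'$-colourable, a contradiction.

\case{2}{$\ell=k+1$, $k$ is even and $G'=K_{4,2\star(k-1)}$.}

Here $k\ge6$, $n=2k+5$ and $|P|\in\{5,7\}$. If $|P|=7$, then some colour is in four lists of $P$, because $7(k+1)>3(2k+4)$. Hence $G=K_{5,4,2\star(k-2)}$. Let $Q$ be its $4$-part.

No colour is in three lists of $Q$. Otherwise we use it on these three vertices and are left with $K_{5,2\star(k-2),1}$, which is $k$-choosable by Theorem \ref{thm:ZZ}.

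Next, $L(D)=\emptyset$ for every $2$-part $D$ of $G'$. If $D$ is a part of $G$ and has a common colour, we use this colour on $D$. What remains is $K_{5,4,2\star(k-3)}$, which has $2k+3\le3(k-1)$ vertices and is $k$-choosable by the induction hypothesis. If $D\subset P$ has a common colour, we colour $P$ with two colours. What remains is $K_{4,2\star(k-2)}$, which is $(k-1)$-choosable by Theorem \ref{thm:ZZ}, as $k-1$ is odd. It follows that under $L'$ the two vertices of each $2$-part of $G'$ see at least $2k+1$ colours.

Write $Q=\{x,y,z,w\}$ with $|L'(xy)|$ as large as possible. Since $4k>2k+4$, the set $L'(xy)$ is non-empty, and we know that it is disjoint from $L'(z)\cup L'(w)$. If $|L'(z)\cup L'(w)|=k$, then $|L'(xy)|\ge|L'(zw)|=k$. Identifying $x$ with $y$ and $z$ with $w$, we get $K_{2\star k}$ with lists of size at least $k$, and this graph is $k$-choosable. If $|L'(z)\cup L'(w)|\ge k+1$, split $Q$ into the blocks $\{x,y\}$, $z$, $w$, and the $2$-parts into single vertices. Lemma \ref{lem:queue} applies with $\kappa=1$, $p_2(Q)=k+1$, $p_3(Q)=k+2$, and the positions $k+3,\ldots,2k+1$ for the $k-1$ parts of size $2$. In both situations $G'$ is $L'$-colourable, a contradiction.
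\end{proof}

\subsection{The value of $F(n,k)$}

The exceptional graphs in Theorem \ref{thm:extremal} all have $n-k$ even. This settles the parity left open in \cite{NWWZ}.

\begin{theorem}\label{thm:small}
Let $2\le k\le n\le3k$, and let $\varepsilon\in\{0,1\}$ have the same parity as $n-k$. Then
\[
F(n,k)=\max\left\{k,\left\lceil\frac{n+k-1-\varepsilon}{3}\right\rceil\right\},
\]
and this value is attained by a complete $k$-partite graph with independence number $\lceil n/k\rceil$.
\end{theorem}

\begin{proof}
Let $\ell$ be the stated maximum. The inequality $F(n,k)\le\ell$ is Theorem \ref{thm:NWWZ} if $\varepsilon=0$, and follows from Theorem \ref{thm:extremal} if $\varepsilon=1$.

If $n\le2k$, then $\ell=k$, and the complete $k$-partite graph with almost equal parts attains this value. Let $2k<n\le3k$ and $a=(n-k-\varepsilon)/2$. The graph $K_{3\star a,2\star\varepsilon,1\star(k-a-\varepsilon)}$ has $n$ vertices and independence number $3=\lceil n/k\rceil$. It contains $K_{3\star a,1\star(k-a)}$, which has $n-\varepsilon$ vertices. By the result of Ohba \cite{Ohba} quoted after Theorem \ref{thm:NWWZ}, the latter graph has choice number $\ell$.
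\end{proof}

\end{document}
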